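\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.15in]{geometry}
\usepackage{amsmath, amssymb, mathtools, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\RE}{Re}

\title[Interpolating sequences in the tridisc]{Interpolating sequences in the tridisc and the Gram matrix criterion of Agler and McCarthy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an interpolating sequence for $H^\infty(\D^3)$ on which an admissible kernel has an unbounded normalized Gram matrix. Hence the criterion of Agler and McCarthy characterizes the interpolating sequences of $\D^d$ if and only if $d\le 2$. The interpolation constant can be taken arbitrarily close to one. The proof combines three lexicographic orders of a discrete cube with an analytic stopping argument. It also gives a quantitative version for finite sets.
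\end{abstract}

\maketitle

\section{Introduction}

Carleson's theorem \cite{Carleson} describes the sequences in the unit disc $\D$ on which every bounded function is the restriction of a bounded holomorphic one. In the form given to it by Shapiro and Shields \cite{SS}, it says that these are the sequences on which the normalized Gram matrix of the Szeg\H o kernel is bounded and invertible. A sequence $S$ of distinct points of the polydisc $\D^d$ is likewise called \emph{interpolating} if $H^\infty(\D^d)|_S=\ell^\infty(S)$. Berndtsson, Chang and Lin \cite{BCL} showed that for $d\geq2$ the natural analogue of Carleson's product condition is sufficient but not necessary.

The bidisc was settled by Agler and McCarthy \cite{AM}, who replaced the Szeg\H o kernel by a family of kernels. A positive semidefinite kernel $k$ on $S\subseteq\D^d$ with positive diagonal is \emph{admissible} if
\begin{equation}\label{adm}
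\big[(1-\lambda_j\bar\mu_j)\,k(\lambda,\mu)\big]_{\lambda,\mu\in S}\geq 0,\qquad j=1,\dots,d,
\end{equation}
and its \emph{normalized Gram matrix} is
$$
G^k=\bigg[\frac{k(\lambda,\mu)}{\sqrt{k(\lambda,\lambda)k(\mu,\mu)}}\bigg]_{\lambda,\mu\in S}.
$$
Their theorem states that $S\subseteq \D^2$ is interpolating if and only if there is $C>0$ such that
\begin{equation}\label{gram}
C^{-1}I\leq G^k\leq CI\qquad\text{for every admissible kernel }k.
\end{equation}
Condition \eqref{gram} is sufficient in every dimension. Indeed, by Agler's interpolation theorem (see \cite{BT} and \cite[Chapter 11]{AMbook}) it yields interpolants of finite Agler norm
$$
\norm f_{\mathcal A}:=\sup\{\norm{f(T)}: T\text{ is a $d$-tuple of commuting strict contractions}\},
$$
and $\norm f_\infty\le\norm f_{\mathcal A}$. Necessity for $d=2$ rests on And\^o's theorem \cite{Ando}, by which the two norms coincide. To our knowledge, the literature has left open whether \eqref{gram} is necessary for $d\geq 3$.

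For $d\ge3$ the two norms differ \cite{Var}. Hartz \cite{Hartz} bounded their ratio on polynomials by a power of the logarithm of the degree, and it was shown recently in \cite{vN} that the ratio is unbounded for $d=3$. This does not by itself decide the question. Unboundedness gives finite Pick problems whose solutions of least supremum norm and of least Agler norm differ greatly in size, but it gives no control of the interpolation constant of the nodes.

In this paper we show that \eqref{gram} is not necessary on the tridisc. Our main result, Theorem~\ref{main}, provides a sequence in $\D^3$ with interpolation constant at most $1+\eps$, together with a single admissible kernel $k$ for which $G^k$ is unbounded. The lower bound in \eqref{gram} fails on this sequence as well, and the sequence is not a finite union of sequences satisfying \eqref{gram}. The finite version, Theorem~\ref{finite}, gives sets of at most $n$ points with interpolation constant at most $1+\eps$ and
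$$
\norm{G^k}\geq c_\eps\Big(\frac{\log n}{\log\log n}\Big)^{1/6}.
$$
We do not claim that this rate is optimal, and we do not offer a replacement for \eqref{gram}.

The finite sets consist of $N=h^3$ clusters at widely separated scales. Each cluster lies on an analytic curve and occupies a proportion $Q^{-2}$ of the torus, where $Q$ is a parameter. Interpolation turns out to be possible when $NQ^{-2}$ is small. On the other hand, there is an admissible kernel in which each cluster contributes about $1/(hQ)$ to $\norm{G^k}$. With $Q$ of order $\sqrt N$ the contributions add up to a multiple of $\sqrt h$.

Several ingredients come from earlier work. In \cite{vN} the contractions are built from lattice boxes indexed by a discrete cube, each box being cut by a function whose jumps occupy few edges. Our kernel follows this pattern, although no result of \cite{vN} is used. For the study of the Agler norm through quadratic forms that decrease under the shifts, see Hartz and Wang \cite{HW}. Orders without long common subsequences are the subject of \cite{BBH}. The exponential factor in our interpolants is modelled on the formula of Jones \cite{Jones}, and cut-off functions that are analytic in one variable only are familiar from interpolation of Hardy spaces on the bidisc \cite{KX}. What we add is the choice of clusters sparse enough for interpolation and yet visible to the kernel, and a stopping argument in which the variable of analyticity depends on the pair of clusters.

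The paper has five further sections. Section~\ref{sec:clusters} contains preliminaries and the definition of the clusters. The kernel is constructed in Section~\ref{sec:kernel} and the interpolants in Section~\ref{sec:interp}. Section~\ref{sec:main} contains the main theorems, and Section~\ref{sec:cons} their consequences.

We write $\Z_+=\{0,1,2,\dots\}$, we denote the standard basis of $\Z^3$ by $e_1,e_2,e_3$, and we put $z^p=z_1^{p_1}z_2^{p_2}z_3^{p_3}$ for $p\in\Z^3$. The \emph{interpolation constant} $M(S)$ is the infimum of the numbers $M$ such that every $a\in\ell^\infty(S)$ extends to some $f\in H^\infty(\D^d)$ with $\norm f_\infty\le M\norm a_\infty$. It is invariant under automorphisms of $\D^d$.

\section{Admissible kernels and clusters of points}\label{sec:clusters}

For a kernel $k$ on $S$ and a finitely supported $x=(x_\lambda)_{\lambda\in S}$ put
$$
q_k(x)=\sum_{\lambda,\mu}x_\lambda\bar x_\mu k(\lambda,\mu),\qquad (D_jx)_\lambda=\lambda_jx_\lambda .
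$$
Condition \eqref{adm} says that $q_k(D_jx)\le q_k(x)$ for all $x$ and $j$, while
\begin{equation}\label{gramnorm}
\norm{G^k}=\sup_{x\neq0}\frac{q_k(x)}{\sum_\lambda|x_\lambda|^2k(\lambda,\lambda)} .
\end{equation}
The restriction of an admissible kernel to a subset is admissible. Interpolation constants will be estimated by the following standard fact.

\begin{lemma}\label{approx}
Let $0\le\delta<1$. Suppose that for every $a$ in the unit ball of $\ell^\infty(S)$ there is $f\in H^\infty(\D^d)$ with $\norm f_\infty\le A$ and $|f-a|\le\delta$ on $S$. Then $M(S)\le A/(1-\delta)$.
\end{lemma}

\begin{proof}
Apply the hypothesis successively to the remainders and sum the geometric series.
\end{proof}

From here until the end of Section~\ref{sec:interp} we fix $0<\eta\le 1/100$ and an integer $h\geq2$, and we set
\begin{equation}\label{params}
N=h^3,\qquad Q=\big\lceil 2\sqrt N/\eta\big\rceil,\qquad R=Q\,\big\lceil 20N/\eta^2\big\rceil .
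\end{equation}
Since $\eta R/Q\geq 20N/\eta$ and $e^{-y}\le 2/y^2$ for $y>0$, we have
\begin{equation}\label{Rlarge}
R\geq 20N/\eta^2,\qquad Ne^{-\eta R/Q}\le \eta^2/4 .
\end{equation}

Let $\Sigma=\{0,\dots,h-1\}^3$, ordered lexicographically by $<$. For $s\in\Sigma$ and $j\in\{1,2,3\}$, let $\ell_j(s)$ be the integer whose digits in base $h$ are $s_1,s_2,s_3$, with $s_j$ replaced by $h-1-s_j$. For instance, $\ell_2(s)=s_1h^2+(h-1-s_2)h+s_3$. Each $\ell_j$ is a bijection of $\Sigma$ onto $\{0,\dots,N-1\}$. For $s\neq t$ we denote by $j(s,t)$ the first index at which $s$ and $t$ differ.

\begin{lemma}\label{orders}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $t<s$ and $j=j(s,t)$, then $\ell_j(t)>\ell_j(s)$, and $\ell_i(t)<\ell_i(s)$ for both $i\ne j$.
\item For any $s\neq t$ there is $i$ with $\ell_i(t)<\ell_i(s)$.
\item If $i\neq j$, then a subset of $\Sigma$ on which $\ell_i$ and $\ell_j$ induce the same order has at most $h$ elements.
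\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by comparing the first differing digits, and it implies (ii). For (iii), let $l$ be the third index. If $\ell_i$ and $\ell_j$ order $s\neq t$ in the same way, then $j(s,t)=l$ by (i). Thus $s\mapsto s_l$ is injective on the subset.
\end{proof}

For $s\in\Sigma$ and $j=1,2,3$ define
$$
\tau_{s,j}=R^{\ell_j(s)},\qquad n_{s,j}=Q\tau_{s,j},\qquad r_{s,j}=\exp(-\eta/n_{s,j}).
$$
When $s$ is fixed we write $\tau_j,n_j,r_j$. Consider the finite group
$$
H_s=\{\zeta\in\T^3:\ \zeta_1^{\tau_1}=\zeta_2^{\tau_2}=\zeta_3^{\tau_3},\ \ \zeta_1^{n_1}=1\}.
$$
It has order $|H_s|=Q\tau_1\tau_2\tau_3$, and $\zeta_j^{n_j}=1$ for all $\zeta\in H_s$ and all $j$. The character $\zeta\mapsto\zeta^p$ is trivial on $H_s$ exactly when $p$ lies in the lattice
$$
\Gamma_s=\{(\tau_1\gamma_1,\tau_2\gamma_2,\tau_3\gamma_3):\ \gamma\in\Z^3,\ \gamma_1+\gamma_2+\gamma_3\in Q\Z\}.
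$$
The \emph{cluster} $S_s$ consists of the points
$$
\lambda(s,\zeta)=(r_1\zeta_1,\,r_2\zeta_2,\,r_3\zeta_3),\qquad\zeta\in H_s .
$$
Different clusters have different radii, so they are disjoint. We put $S_*=\bigcup_{s\in\Sigma}S_s\subseteq\D^3$.

By an \emph{$s$-box} we mean a product of three intervals of integers that has $n_i$ points in one direction $i$ and $\tau_j$ points in each direction $j\neq i$.

\begin{lemma}\label{parseval}
If $B$ is an $s$-box and $y\in\C^{H_s}$, then
$$
\sum_{p\in B}\Big|\sum_{\zeta\in H_s}y_\zeta\zeta^p\Big|^2=|H_s|\sum_{\zeta\in H_s}|y_\zeta|^2 .
$$
\end{lemma}

\begin{proof}
Suppose that two points of $B$ differ by $(\tau_j\gamma_j)_j\in\Gamma_s$. Then $\gamma_j=0$ for $j\ne i$ and $|\gamma_i|<Q$, whence $\gamma=0$. As $|B|=|H_s|$, the points of $B$ give each character of $H_s$ exactly once, and the claim is Parseval's identity.
\end{proof}

\section{An admissible kernel with a large Gram matrix}\label{sec:kernel}

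The kernel will be the identity matrix plus a weighted Szeg\H o kernel in which, for each cluster, only the frequencies near the coordinate axes are kept. We first define the cut-off functions and then the weight.

Let $\theta(y)=1$ for $y\le1$, $\theta(y)=2-y$ for $1\le y\le2$, and $\theta(y)=0$ for $y\geq2$. For $s\in\Sigma$ and $p\in\Z_+^3$ put
$$
\psi_s(p)=\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1-2\theta_1\theta_2\theta_3,\qquad\text{where }\theta_j=\theta(p_j/\tau_{s,j}).
$$
This is the multilinear extension of the majority function. Hence $0\le\psi_s\le1$, $\psi_s(0)=1$, and
\begin{equation}\label{support}
\psi_s(p)\ne0\ \Longrightarrow\ p_j<2\tau_{s,j}\text{ for at least two indices }j .
\end{equation}
If $\{i,j,l\}=\{1,2,3\}$, the derivative of this polynomial with respect to $\theta_j$ is $\theta_l(1-\theta_i)+\theta_i(1-\theta_l)\in[0,1]$. Therefore
\begin{equation}\label{jump}
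0\le\psi_s(p)-\psi_s(p+e_j)\le 1/\tau_{s,j},
\end{equation}
and this difference vanishes unless $p$ lies, for one of the two indices $i\ne j$, in the set
$$
E(s,j,i)=\{p\in\Z_+^3:\ \tau_{s,j}\le p_j<2\tau_{s,j},\ \ p_i\geq\tau_{s,i},\ \ p_l<2\tau_{s,l}\}.
$$

We assign a cost $\kappa_j(p)$ to the edge from $p$ to $p+e_j$. There is at most one $s$ with $\tau_{s,j}\le p_j<2\tau_{s,j}$, because $\ell_j$ is injective. If there is none, let $\kappa_j(p)=0$. Otherwise let
$$
\kappa_j(p)=\begin{cases}
1/(h\tau_{s,j}) &\text{if }\tau_{s,i}\le p_i<R\tau_{s,i}\text{ for some }i\ne j,\\
1/(N\tau_{s,j}) &\text{if there is no such }i.
\end{cases}
$$

\begin{lemma}\label{weight}
There is a function $w:\Z_+^3\to[1,10]$ such that $w(p)-w(p+e_j)\geq\kappa_j(p)$ for all $p$ and $j$.
\end{lemma}

\begin{proof}
Consider a path in $\Z_+^3$ with steps $e_1,e_2,e_3$. For fixed $s$ and $j$ it has at most $\tau_{s,j}$ edges in direction $j$ that start at a point with $\tau_{s,j}\le p_j<2\tau_{s,j}$. Thus the edges covered by the second line of the definition cost at most $3$ in total.

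Now fix $i\neq j$ and consider the edges in direction $j$ for which the first line applies with this $i$. For such an edge,
$$
\ell_j(s)=\lfloor\log_Rp_j\rfloor,\qquad \ell_i(s)=\lfloor\log_Rp_i\rfloor ,
$$
and both numbers are nondecreasing along the path. By Lemma~\ref{orders}(iii) at most $h$ different $s$ occur, so these edges cost at most $1$. There are six pairs $(i,j)$, and so every path costs at most $9$. It remains to define $w(p)$ as $10$ minus the largest cost of a path from $0$ to $p$.
\end{proof}

Put
$$
\beta=\frac{\eta^2}{8hQ},\qquad \alpha_s=\Big(\frac{\beta}{|H_s|}\Big)^{1/2},
$$
and, for $\lambda\in S_s$ and $\mu\in S_t$,
\begin{equation}\label{kernel}
k(\lambda,\mu)=\delta_{\lambda\mu}+\alpha_s\alpha_t\sum_{p\in\Z_+^3}\frac{\psi_s(p)\psi_t(p)}{w(p)}\,\lambda^p\bar\mu^p .
\end{equation}
The series converges absolutely, and $k$ is positive definite on $S_*$.

\begin{proposition}\label{admissible}
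The kernel \eqref{kernel} is admissible.
\end{proposition}

\begin{proof}
Fix $j$ and $x\in\C^{S_*}$, and let $x^{(s)}$ be the restriction of $x$ to $S_s$. With
$$
A_s(p)=\alpha_s\sum_{\lambda\in S_s}x_\lambda\lambda^p,\qquad L_p(x)=\sum_s\psi_s(p)A_s(p),
$$
we have $q_k(x)=\norm x_2^2+\sum_p|L_p(x)|^2/w(p)$. Moreover,
$$
L_p(D_jx)=L_{p+e_j}(x)+\Delta_p,\qquad \Delta_p=\sum_s\big(\psi_s(p)-\psi_s(p+e_j)\big)A_s(p+e_j).
$$
At most one term of the last sum is nonzero, and $\kappa_j(p)>0$ whenever $\Delta_p\neq0$. We use Lemma~\ref{weight} and the inequality $|a+b|^2/(u+v)\le|a|^2/u+|b|^2/v$, valid for $u,v>0$, to get
$$
\frac{|L_p(D_jx)|^2}{w(p)}\le\frac{|L_{p+e_j}(x)|^2}{w(p+e_j)}+\frac{|\Delta_p|^2}{\kappa_j(p)},
$$
where the last term is omitted if $\Delta_p=0$. Summing over $p$ and applying \eqref{jump}, we obtain
\begin{equation}\label{defect}
q_k(D_jx)-q_k(x)\le\sum_s\bigg(\sum_{i\neq j}\ \sum_{p\in E(s,j,i)}\frac{|A_s(p+e_j)|^2}{\tau_{s,j}^2\,\kappa_j(p)}-(1-r_{s,j}^2)\big\|x^{(s)}\big\|_2^2\bigg).
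\end{equation}
We show that every summand on the right is nonpositive.

Fix $s$ and $i\neq j$. For $b\in\Z_+$ let $E_b$ be the part of $E(s,j,i)$ on which $bn_i\le p_i<(b+1)n_i$. The set $E_b+e_j$ is contained in the union of two $s$-boxes, and $r^p\le e^{-\eta b}$ on it. Lemma~\ref{parseval} gives
$$
\sum_{p\in E_b}|A_s(p+e_j)|^2\le 2\beta e^{-2\eta b}\big\|x^{(s)}\big\|_2^2 .
$$
Recall that $R/Q$ is an integer. If $b<R/Q$, then $\tau_i\le p_i<R\tau_i$ on $E_b$, so that $\kappa_j=1/(h\tau_j)$ there. For the remaining $b$ we have $\kappa_j\geq 1/(N\tau_j)$. By \eqref{Rlarge} and the inequality $1-e^{-2y}\geq y$ for $0\le y\le1/2$,
$$
\sum_{p\in E(s,j,i)}\frac{|A_s(p+e_j)|^2}{\tau_j^2\,\kappa_j(p)}
\le\frac{2\beta}{\tau_j}\cdot\frac{h+Ne^{-2\eta R/Q}}{1-e^{-2\eta}}\,\big\|x^{(s)}\big\|_2^2
\le\frac{4\beta h}{\eta\tau_j}\,\big\|x^{(s)}\big\|_2^2 .
$$
There are two indices $i$, and
$$
\frac{8\beta h}{\eta\tau_j}=\frac{\eta}{n_j}\le 1-e^{-2\eta/n_j}=1-r_j^2 .
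$$
Thus \eqref{defect} yields $q_k(D_jx)\le q_k(x)$.
\end{proof}

\begin{proposition}\label{large}
Let $S\subseteq S_*$ contain at least half of the points of every cluster. Then the restriction of $k$ to $S$ satisfies $\norm{G^k}\geq\eta^3\sqrt h/1000$.
\end{proposition}

\begin{proof}
Let $\lambda\in S_s$. By \eqref{support}, the support of $\psi_s$ is covered by three tubes, one along each axis. The part of the $i$-th tube on which $bn_i\le p_i<(b+1)n_i$ consists of four $s$-boxes, and $r^p\le e^{-\eta b}$ there. Hence
$$
k(\lambda,\lambda)\le1+\frac{12\,\alpha_s^2|H_s|}{1-e^{-2\eta}}\le 1+\frac{12\beta}{\eta}\le2 .
$$
Take $x_\lambda=\alpha_s$ for $\lambda\in S\cap S_s$, and put $m=\norm x_2^2$. Then $m\geq N\beta/2$. Keeping only the term $p=0$ in \eqref{kernel}, we find that $q_k(x)\geq m^2/10$. Since $Q\le 3h^{3/2}/\eta$, formula \eqref{gramnorm} gives
\[
\norm{G^k}\geq\frac m{20}\geq\frac{N\beta}{40}=\frac{\eta^2h^2}{320\,Q}\geq\frac{\eta^3\sqrt h}{960}.\qedhere
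\]
\end{proof}

\section{Interpolation on the clusters}\label{sec:interp}

Each cluster is easily interpolated on its own, by a polynomial that is small away from a set of small measure. The difficulty is that these sets overlap. We will damp the polynomial attached to $s$ wherever the clusters $t<s$ have already contributed. By Lemma~\ref{orders}(i), such a cluster has higher frequencies than $s$ in only one variable, so the damping factor needs to be analytic in that variable only.

For $z\in\T$ let
$$
\Phi_n(z)=\Big|\frac{1+z+\dots+z^{n-1}}{n}\Big|^2=\frac1n\sum_{|m|<n}\Big(1-\frac{|m|}n\Big)z^m .
$$
Then $\Phi_n(1)=1$, the function $\Phi_n$ vanishes at the other $n$-th roots of unity, and $\sum_{\xi^n=1}\Phi_n(\bar\xi z)=1$. Define
$$
v_s(z)=\sum_{\zeta\in H_s}\prod_{j=1}^3\Phi_{n_{s,j}}(\bar\zeta_jz_j),\qquad z\in\T^3 .
$$
We have $0\le v_s\le1$ and $v_s(1,1,1)=1$. The Fourier coefficients of $v_s$ are
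$$
\hat v_s(p)=Q^{-2}\prod_{j=1}^3\Big(1-\frac{|p_j|}{n_{s,j}}\Big)\qquad\text{if }p\in\Gamma_s\text{ and }|p_j|<n_{s,j}\text{ for all }j,
$$
and $\hat v_s(p)=0$ otherwise. They are nonnegative, even in $p$, and their sum is $1$.

For $s\in\Sigma$ consider the Laurent polynomials
$$
U_s^0(z)=\sum_{t<s}\ \sum_{p:\ p_{j(s,t)}=0}\hat v_t(p)z^p,\qquad
U_s^+(z)=2\sum_{t<s}\ \sum_{p:\ p_{j(s,t)}>0}\hat v_t(p)z^p,
$$
and $U_s=U_s^0+U_s^+$.

\begin{lemma}\label{U}
\leavevmode
\begin{enumerate}[\rm(i)]
\item On $\T^3$ we have $\RE U_s=\sum_{t<s}v_t$, $\ |U_s|\le N$ and $U_s^0\geq0$.
\item Every monomial $z^p$ of $U_s$ has $p_i\geq-n_{s,i}/R$ for $i=1,2,3$.
\item If $\zeta\in H_s$ and $\lambda=\lambda(s,\zeta)$, then $|U_s(\lambda)-U_s^0(\zeta)|\le\eta^2$.
\item The inequality $U_s^0(\zeta)\le\eta^2$ holds for at least half of the points $\zeta\in H_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contribution of $t$ to $U_s$ has real part $v_t$ on $\T^3$, and its coefficients are nonnegative with sum $1$. Its contribution to $U^0_s$ is the mean of $v_t$ with respect to the variable $z_{j(s,t)}$. This gives (i), and shows that the coefficients of $U_s^0$ and of $U_s^+$ have sum at most $N$.

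Let $z^p$ be a monomial contributed by $t<s$, and let $j=j(s,t)$. By Lemma~\ref{orders}(i),
\begin{equation}\label{freq}
|p_i|<n_{t,i}\le n_{s,i}/R\quad(i\ne j),\qquad\text{and}\qquad p_j=0\ \text{ or }\ p_j\geq\tau_{t,j}\geq(R/Q)\,n_{s,j}.
\end{equation}
This proves (ii).

For $\lambda=\lambda(s,\zeta)$, \eqref{freq} shows that $|\lambda^p-\zeta^p|\le e^{2\eta/R}-1\le4\eta/R$ if $p_j=0$, and that $|\lambda^p|\le2e^{-\eta R/Q}$ if $p_j>0$. By \eqref{Rlarge},
$$
|U_s(\lambda)-U_s^0(\zeta)|\le 4N\eta/R+2Ne^{-\eta R/Q}\le\eta^2,
$$
which is (iii).

Finally, \eqref{freq} and $R\geq Q$ imply that the monomials of $U^0_s$ satisfy $|p_i|<\tau_{s,i}$ for all $i$. Of these exponents only $p=0$ lies in $\Gamma_s$. The mean of $U_s^0$ over $H_s$ is therefore its constant term, which is at most $NQ^{-2}\le\eta^2/4$. Markov's inequality gives (iv).
\end{proof}

We keep only the points singled out in part (iv):
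\begin{equation}\label{Sdef}
S_{h,\eta}=\{\lambda(s,\zeta):\ s\in\Sigma,\ \zeta\in H_s,\ U_s^0(\zeta)\le\eta^2\}.
\end{equation}

\begin{proposition}\label{interp}
We have $M(S_{h,\eta})\le1+20\eta$.
\end{proposition}

\begin{proof}
Let $|a|\le1$ on $S_{h,\eta}$, and extend $a$ by zero to $S_*$. For $s\in\Sigma$ let $F_s$ be the polynomial given on $\T^3$ by
$$
F_s(z)=\sum_{\zeta\in H_s}a_{\lambda(s,\zeta)}\prod_{j=1}^3z_j^{2n_{s,j}}\,\Phi_{n_{s,j}}(\bar\zeta_jz_j).
$$
Its exponents in $z_j$ lie strictly between $n_{s,j}$ and $3n_{s,j}$. Moreover, $|F_s|\le v_s\le1$ on $\T^3$, and $F_s(\zeta)=a_{\lambda(s,\zeta)}$ for $\zeta\in H_s$.

Let $K=\lceil4N/\eta\rceil$ and $P(u)=\sum_{m=0}^K(-u/\eta)^m/m!$. With $y=N/\eta$ we have, for $|u|\le N$,
\begin{equation}\label{taylor}
|P(u)-e^{-u/\eta}|\le\sum_{m>K}\frac{y^m}{m!}\le2^{-K}e^{2y}\le e^{-3y/4}\le\frac1y=\frac\eta N .
\end{equation}
Put
$$
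f_s=F_s\cdot P(U_s),\qquad f=\sum_{s\in\Sigma}f_s .
$$
Since $K\le R/2$, Lemma~\ref{U}(ii) shows that every monomial $z^p$ of $f_s$ satisfies
\begin{equation}\label{divisible}
p_j\geq n_{s,j}/2,\qquad j=1,2,3 .
\end{equation}
In particular, $f_s$ and $f$ are polynomials.

We first estimate $f$ on $\T^3$. Write $V_s=\sum_{t<s}v_t$. By Lemma~\ref{U}(i) and \eqref{taylor},
\begin{equation}\label{fs}
|f_s|\le v_s\big(e^{-V_s/\eta}+\eta/N\big)\le2 .
\end{equation}
Fix a point of $\T^3$ and $u\geq0$. The indices $s$ with $V_s\le u$ form an initial segment of $\Sigma$, and the sum of the corresponding $v_s$ is at most $1+u$. Consequently,
$$
\sum_sv_se^{-V_s/\eta}=\int_0^\infty\Big(\sum_{s:\,V_s\le u}v_s\Big)\frac{e^{-u/\eta}}{\eta}\,du\le1+\eta ,
$$
and so $\norm f_\infty\le1+2\eta$.

Next we evaluate $f$ at a point $\lambda=\lambda(s,\zeta)\in S_{h,\eta}$. Bernstein's inequality gives $|\partial_jF_s|\le3n_{s,j}$ on the closed tridisc. As $|\lambda_j-\zeta_j|\le\eta/n_{s,j}$, it follows that $|F_s(\lambda)-a_\lambda|\le9\eta$. By \eqref{Sdef} and Lemma~\ref{U}(iii) we have $|U_s(\lambda)|\le2\eta^2$, whence $|P(U_s(\lambda))-1|\le e^{2\eta}-1\le3\eta$. Since $|F_s(\lambda)|\le1$,
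$$
|f_s(\lambda)-a_\lambda|\le12\eta .
$$
If $t\ne s$, then by Lemma~\ref{orders}(ii) there is $i$ with $n_{t,i}\geq Rn_{s,i}$. From \eqref{divisible}, \eqref{fs} and the maximum principle we get
$$
|f_t(\lambda)|\le2|\lambda_i|^{n_{t,i}/2}\le2e^{-\eta R/2}.
$$
By \eqref{Rlarge} these terms add up to at most $\eta$. Thus $|f-a|\le13\eta$ on $S_{h,\eta}$, and Lemma~\ref{approx} yields
\[
M(S_{h,\eta})\le\frac{1+2\eta}{1-13\eta}\le1+20\eta.\qedhere
\]
\end{proof}

\section{Failure of the Gram matrix criterion}\label{sec:main}

We now combine the two constructions, first for finite sets and then for an infinite sequence.

\begin{theorem}\label{finite}
For every $\eps>0$ there is $c_\eps>0$ with the following property. For all sufficiently large $n$ there are a set $S\subseteq\D^3$ of at most $n$ points and a positive definite admissible kernel $k$ on $S$ such that
$$
M(S)\le1+\eps,\qquad\norm{G^k}\geq c_\eps\Big(\frac{\log n}{\log\log n}\Big)^{1/6}.
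$$
\end{theorem}

\begin{proof}
Let $\eta=\min(\eps/20,1/100)$ and $S=S_{h,\eta}$. Proposition~\ref{interp} gives $M(S)\le1+\eps$. By Lemma~\ref{U}(iv) and Propositions~\ref{admissible} and~\ref{large}, the kernel \eqref{kernel} is admissible on $S$ and $\norm{G^k}\geq\eta^3\sqrt h/1000$. Further, $|S|\le NQR^{3(N-1)}\le R^{3N}$, so \eqref{params} shows that $\log|S|\le C_\eta h^3\log h$. It suffices to take for $h$ the integer part of a small multiple of $(\log n/\log\log n)^{1/3}$.
\end{proof}

\begin{theorem}\label{main}
For every $\eps>0$ there is an interpolating sequence $S\subseteq\D^3$ with $M(S)\le1+\eps$ that carries an admissible kernel whose normalized Gram matrix is unbounded.
\end{theorem}

\begin{proof}
Choose $0<\delta<1/3$ with $(1+\delta)^2/(1-3\delta)\le1+\eps$. By Theorem~\ref{finite} there are finite sets $X_m\subseteq\D^3$, $m\geq1$, with $M(X_m)<1+\delta$, and positive definite admissible kernels $k_m$ on $X_m$ with $\norm{G^{k_m}}\geq m$.

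Let $\xi_m=e^{\mathrm i/m}$, and let $O_m$ be pairwise disjoint open discs centred at these points. Let $g_m$ be a power of $(1+\bar\xi_mz)/2$ so high that $|g_m|\le\delta2^{-m}$ on $\overline\D\setminus O_m$. As $\rho\to1^-$, the automorphisms
$$
\varphi(z)=\frac{z+\rho\xi_m}{1+\rho\bar\xi_mz}
$$
tend to $\xi_m$ locally uniformly in $\D$. Apply such a map to the first coordinates of the points of $X_m$, and transport $k_m$ accordingly. The interpolation constant and the Gram matrix do not change. Admissibility is preserved as well, because
$$
1-\varphi(a)\overline{\varphi(b)}=(1-a\bar b)\,u(a)\overline{u(b)},\qquad u(a)=\frac{\sqrt{1-\rho^2}}{1+\rho\bar\xi_ma}.
$$
We may therefore assume that $\lambda_1\in O_m$ and $|g_m(\lambda_1)-1|\le\delta$ for all $\lambda\in X_m$. The sets $X_m$ are then disjoint. Put $S=\bigcup_mX_m$. The block diagonal kernel $k=\bigoplus_mk_m$ is admissible on $S$, and $G^k$ is unbounded.

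Given $|a|\le1$ on $S$, choose $f_m\in H^\infty(\D^3)$ with $f_m=a$ on $X_m$ and $\norm{f_m}_\infty\le1+\delta$, and set
$$
f(z)=\sum_mg_m(z_1)f_m(z).
$$
Since $\sum_m|g_m|\le1+\delta$ on $\D$, the series converges boundedly to a holomorphic function with $\norm f_\infty\le(1+\delta)^2$. On each $X_m$ we have $|f-a|\le\delta+\delta(1+\delta)\le3\delta$. Lemma~\ref{approx} gives $M(S)\le1+\eps$.
\end{proof}

\begin{remark}
The conclusion persists if admissible kernels are required to be positive definite on the whole tridisc. Multiply each $k_m$ by a constant so large that its diagonal dominates that of the Szeg\H o kernel on $X_m$. Extend $\bigoplus_mk_m$ by zero to $\D^3$, and add the Szeg\H o kernel. The result is admissible, and by \eqref{gramnorm} its normalized Gram matrix on $X_m$ has norm at least $m/2$.
\end{remark}

\section{Consequences}\label{sec:cons}

Throughout this section $S$, $X_m$ and $k_m$ are as in the proof of Theorem~\ref{main}.

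\subsection{The range of validity of the criterion}

\begin{corollary}
Condition \eqref{gram} characterizes the interpolating sequences of $\D^d$ if and only if $d\le2$.
\end{corollary}

\begin{proof}
The case $d=2$ is the theorem of \cite{AM}. Appending zero coordinates to the points of a sequence changes neither its interpolation constant nor its admissible kernels. This reduces $d=1$ to $d=2$, and $d\geq3$ to Theorem~\ref{main}.
\end{proof}

Neither weakening \eqref{gram} to one of its two inequalities nor allowing finite unions makes it necessary.

\begin{corollary}
The sequence $S$ carries an admissible kernel whose normalized Gram matrix is not bounded below. Moreover, $S$ is not a finite union of sequences satisfying \eqref{gram}.
\end{corollary}

\begin{proof}
On $\C^{X_m}$ consider the dual form
$$
q'(y)=\sup_{x\ne0}\frac{\big|\sum_\lambda x_\lambda y_\lambda\big|^2}{q_{k_m}(x)} .
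$$
It equals $q_{k_m'}$ for a positive definite kernel $k_m'$. Each $D_j$ is its own transpose, so $k_m'$ is admissible. Also, $k_m'(\lambda,\lambda)\geq1/k_m(\lambda,\lambda)$. If $G^{k_m'}\geq\gamma I$ with $\gamma>0$, then $q'(y)\geq\gamma\sum_\lambda|y_\lambda|^2/k_m(\lambda,\lambda)$, and duality gives $\norm{G^{k_m}}\le1/\gamma$. Hence $\gamma\le1/m$, and $\bigoplus_mk_m'$ has the required property.

For the second claim, a positive semidefinite matrix that is partitioned into finitely many blocks is bounded as soon as its diagonal blocks are bounded. Apply this to $G^k$ with $k=\bigoplus_mk_m$.
\end{proof}

\subsection{Interpolation in the Agler norm}

By Agler's theorem \cite{Agler}, a function has a contractive transfer function realization if and only if its Agler norm is at most one. The last corollary shows that on $S$ no multiple of such a function can follow a suitable pattern of signs.

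\begin{corollary}
There is $a:S\to\{-1,1\}$ that extends to a function in $H^\infty(\D^3)$ of norm at most $1+2\eps$, but to no function of finite Agler norm.
\end{corollary}

\begin{proof}
By \eqref{gramnorm} there is a nonzero $x\in\C^{X_m}$ with $q_{k_m}(x)\geq m\sum_\lambda|x_\lambda|^2k_m(\lambda,\lambda)$. The sum on the right is the average of $q_{k_m}(ax)$ over all choices of signs $a$ on $X_m$. Choose the signs so that $q_{k_m}(ax)\le q_{k_m}(x)/m$. As $x=a\cdot(ax)$, multiplication by $a$ has norm at least $\sqrt m$ on the Hilbert space $(\C^{X_m},q_{k_m})$. Doing this for every $m$ defines $a$ on $S$.

On this space $D=(D_1,D_2,D_3)$ is a triple of commuting contractions with joint spectrum $X_m$. If $f$ is holomorphic on $\D^3$ and $f=a$ on $S$, then $f(\rho D)$ tends to multiplication by $a$ as $\rho\to1^-$. Thus $\norm f_{\mathcal A}\geq\sqrt m$ for every $m$. A bounded extension of the stated norm exists because $M(S)\le1+\eps$.
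\end{proof}

\end{document}
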